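\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{setspace}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{necessity}{Necessity}
\newtheorem*{sufficiency}{Sufficiency}

\title{The weighted M\"obius performance measure:\\ a finite proof, without continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
\citet{bardier} evaluates a rule by the probabilities with which it satisfies combinations of axioms, and characterises a measure of its performance by two principles and continuity. We replace the differential argument behind this theorem with a short induction.

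Working directly with the distribution of the set of satisfied axioms, we obtain:
\begin{itemize}
\item the characterisation of the weighted M\"obius performance measure, with the continuity assumption removed, and
\item a brief proof, by Young's method, of the companion characterisation of the Shapley incompatibility measure.
\end{itemize}
\end{abstract}

\section{Introduction}

When no rule meets all the axioms that a designer cares about, rules can still be compared by how often they meet them. \citet{bardier} bases such comparisons on two pieces of data: the probability $p_S$ that every axiom in a set $S$ holds, and the value $u_S$ that the designer attaches to $S$. His main theorem says that two principles, together with continuity in $u$, leave only one way to combine them. Each value $u_S$ must be weighted by the probability $\alpha^p_S$ that $S$ is \textit{exactly} the set of axioms that hold.

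Our proof of this theorem can be seen in full on a small case.

\begin{example}
Take two axioms, $a_1$ and $a_2$:
\[
\begin{matrix}
 & a_1 & a_2 & a_1a_2\\
\mathbf{p} & 0.7 & 0.6 & 0.5\\
\boldsymbol{\alpha^p} & 0.2 & 0.1 & 0.5\\
\mathbf{u} & 2 & 3 & 7
\end{matrix}
\]
Erase the values one at a time, smallest sets first:
\[
(2,3,7)\to(0,3,7)\to(0,0,7)\to(0,0,0).
\]
Each of these valuations is monotonic with respect to inclusion, so the two principles apply at each step. They force the performance to fall by $0.2\times2$, then by $0.1\times3$, then by $0.5\times7$. It ends at $0$, so it started at $4.2$.
\end{example}

\textbf{(1)} \textit{The performance of a rule.} In general, erasing the value of a \textit{minimal} set of positive value preserves monotonicity. Induction on the number of positive values then gives the characterisation, and continuity is never used (Theorem \ref{thm1}).

\textbf{(2)} \textit{The incompatibility of axioms.} Bardier's second theorem characterises a Shapley measure of incompatibility. We include a short proof of it as well (Theorem \ref{thm2}). The two proofs do not depend on each other.

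Section \ref{lit} reviews earlier arguments and Section \ref{model} recalls the model. Sections \ref{perf} and \ref{incomp} treat \textbf{(1)} and \textbf{(2)}. Section \ref{disc} considers smaller sets of valuations. The proofs are in the appendix and use no result from elsewhere.

\section{Related Literature}\label{lit}

The model, the principles and the two measures are due to \citet{bardier}. His proof of the main theorem, the only one we know, first obtains the weights $\alpha^p_S$ from the extreme points of the set of admissible probabilities. It then shows that the measure has a constant gradient on the strictly monotonic valuations, integrates, and passes to the remaining valuations by continuity. Finally, it computes the weights through the M\"obius inversion of \citet{rota}.

We keep one idea from that proof: to find the effect of changing $u_S$, compare $p$ with a single-axiom-reducible problem that gives $S$ the same weight. What we add is that this comparison is valid for changes of any size, and that finitely many well-ordered changes lead from any valuation to zero. This removes the derivatives, the passage to the boundary and the continuity assumption. The extreme points are not needed either. The weights can be read off the distribution over ``possible worlds'' by which Bardier, following \citet{nilsson}, defines admissible probabilities, and their formula is ordinary inclusion--exclusion.

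Induction on the number of non-zero coefficients is a familiar device from the characterisation of the Shapley value by \citet{young}. Our proof of Theorem \ref{thm2}, like Bardier's, adapts Young's argument, and we claim only a shorter presentation. \citet{pinter} reproves Young's theorem by means of chains of games that stay within a given class; Section \ref{disc} uses chains of valuations in a similar spirit.

\section{Degrees of satisfaction}\label{model}

Let $A=\{a_1,\dots,a_J\}$ be a set of $J\geq1$ axioms. Given a rule and a randomly drawn input, the axioms that hold form a random subset of $A$. If $\pi=(\pi_T)_{T\subseteq A}$ is its distribution, all the axioms in $S$ hold with probability
\begin{equation}\label{gen}
p_S=\sum_{T:\,S\subseteq T\subseteq A}\pi_T .
\end{equation}
We say that $\pi$ \textbf{generates} $p=(p_S)_{\emptyset\neq S\subseteq A}$. The \textbf{set of possible collections of probabilities}, $P$, consists of the collections generated by some probability distribution on $2^A$.\footnote{This is the definition of $P$ in \citet[Section 8.1]{bardier}, with each possible world labelled by the set of axioms that are true in it. Throughout, $\subset$ denotes strict inclusion.}

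For $\lambda\in[0,1]$ and $\emptyset\neq S\subseteq A$, the \textbf{single-axiom-reducible} collection $p^{\lambda,S}$ has $p^{\lambda,S}_T=\lambda$ if $T\subseteq S$, and $p^{\lambda,S}_T=0$ otherwise. It belongs to $P$, being generated by mass $\lambda$ on $S$ and mass $1-\lambda$ on $\emptyset$.

\section{Which measure of performance?}\label{perf}

\subsection{Contributions}

The \textbf{contribution} of a non-empty set $S$ under $p\in P$ is defined recursively, from $S=A$ downwards, by
\[
\alpha^p_S=p_S-\sum_{T:\,S\subset T}\alpha^p_T .
\]

\begin{lemma}\label{lem}
If $\pi$ generates $p$, then, for every non-empty $S\subseteq A$,
\[
\alpha^p_S=\pi_S=\sum_{T:\,S\subseteq T}(-1)^{|T\setminus S|}p_T .
\]
\end{lemma}

In particular, contributions lie in $[0,1]$. Under $p^{\lambda,S}$, the set $S$ has contribution $\lambda$ and every other non-empty set has contribution $0$.

\subsection{Valuations and principles}

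A \textbf{capacity} is a family $u=(u_S)_{\emptyset\neq S\subseteq A}$ of non-negative numbers such that $u_T\leq u_S$ whenever $T\subset S$. Let $U$ be the set of capacities. A \textbf{performance measure} is a mapping $m:U\times P\to\mathbb{R}_+$ with the normalisation $m(\mathbf{0},p)=0$ for every $p\in P$. Bardier's two principles are as follows.

\medskip\noindent\textbf{Expected valuation for single-axiom-reducible problems}

For every $u\in U$, $\lambda\in[0,1]$ and non-empty $S\subseteq A$,
\begin{equation}\tag{E}\label{E}
m(u,p^{\lambda,S})=\lambda u_S .
\end{equation}

\noindent\textbf{Same contribution---same impact}

Whenever $u,u'\in U$ agree on all sets other than $S$, and $p,q\in P$ satisfy $\alpha^p_S=\alpha^q_S$,
\begin{equation}\tag{C}\label{C}
m(u,p)-m(u',p)=m(u,q)-m(u',q).
\end{equation}

\subsection{The characterisation}

\begin{theorem}\label{thm1}
A performance measure satisfies \eqref{E} and \eqref{C} if and only if it is the \textbf{weighted M\"obius performance measure},
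\[
\ddot m(u,p)=\sum_{\emptyset\neq S\subseteq A}u_S\bigg(\sum_{T:\,S\subseteq T}(-1)^{|T\setminus S|}p_T\bigg).
\]
\end{theorem}

Theorem 1 of \citet{bardier} is this statement for measures that are continuous in $u$. It follows at once, since $\ddot m$ is linear in $u$.

\medskip\noindent\textbf{Remark:} \citet[Section 8.2]{bardier} offers a discontinuous mapping as evidence that continuity is independent of the two principles. For $J\geq2$ and $p$ not single-axiom-reducible, that mapping takes the value $4b^p>0$ at $(\mathbf{0},p)$. It therefore fails the normalisation, and does not contradict Theorem \ref{thm1}.

\section{How should incompatibility be shared?}\label{incomp}

Put $p_\emptyset=1$, so that \eqref{gen} also holds for $S=\emptyset$. An \textbf{incompatibility measure} is a mapping $\psi:P\to\mathbb{R}^A$. For $a\notin S$, the \textbf{cost} of $a$ on $S$ is $p_S-p_{S\cup a}$. Three principles are imposed.

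\medskip\noindent\textbf{Same cost---same incompatibility}

If $a$ has the same cost under $p$ and $q$ on every $S\subseteq A\setminus a$, then $\psi_a(p)=\psi_a(q)$.

\medskip\noindent\textbf{Allocation of incompatibility}

For every $p\in P$, $\sum_{a\in A}\psi_a(p)=1-p_A$.

\medskip\noindent\textbf{Anonymity}

For every $p\in P$, $a\in A$ and permutation $\sigma$ of $A$, $\psi_{\sigma(a)}(p^\sigma)=\psi_a(p)$, where $p^\sigma_{\sigma(S)}=p_S$.\footnote{Bardier writes $p^\sigma_S=p_{\sigma(S)}$. We use the standard direction of relabelling, under which the Shapley measure is anonymous. The two agree on transpositions, which are all that the necessity proof uses.}

\begin{theorem}[\citealp{bardier}, Theorem 2]\label{thm2}
An incompatibility measure satisfies these three principles if and only if it is the \textbf{Shapley incompatibility measure},
\[
\varphi_a(p)=\sum_{S\subseteq A\setminus a}\frac{|S|!\,(J-|S|-1)!}{J!}\,(p_S-p_{S\cup a}).
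\]
\end{theorem}

\section{Discussion: robustness with respect to the set of valuations}\label{disc}

A designer may wish to admit only some capacities. Let $D\subseteq U$ contain $\mathbf{0}$, and restrict the definition of a performance measure, \eqref{E} and \eqref{C} to capacities in $D$. Call $u\in D$ \textbf{reachable} if some finite sequence in $D$ leads from $\mathbf{0}$ to $u$, changing one coordinate at each step.

\begin{proposition}\label{prop}
Let $J\geq2$. Then $\ddot m$ is the only performance measure on $D\times P$ satisfying \eqref{E} and \eqref{C} if and only if every element of $D$ is reachable. This condition holds when $D$ is the set of super-additive capacities, and fails when $D$ is the set of sub-additive capacities.\footnote{A capacity is super-additive if $u_{T\cup T'}\geq u_T+u_{T'}$ for all disjoint non-empty $T,T'$, and sub-additive if the reverse inequalities hold.}
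\end{proposition}

Theorem \ref{thm1} thus survives the assumption that the axioms are complementary, the case that Bardier regards as most relevant.

\section{Conclusion}

The two principles fix the effect of changing any one value of a capacity, and every capacity can be brought to zero one value at a time. These two facts are enough to characterise the weighted M\"obius performance measure. Its continuity is a consequence of the principles and need not be assumed.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem}}

By \eqref{gen}, $\pi_S=p_S-\sum_{T:\,S\subset T}\pi_T$. This is the recursion that defines $\alpha^p$, so $\alpha^p_S=\pi_S$. Also by \eqref{gen},
\[
\sum_{T:\,S\subseteq T}(-1)^{|T\setminus S|}p_T
=\sum_{R:\,S\subseteq R}\pi_R\sum_{T:\,S\subseteq T\subseteq R}(-1)^{|T\setminus S|}=\pi_S,
\]
because the inner sum is $1$ if $R=S$, and $(1-1)^{|R\setminus S|}=0$ otherwise. \qed

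\subsection{Proof of Theorem \ref{thm1}}

By Lemma \ref{lem}, $\ddot m(u,p)=\sum_{\emptyset\neq S\subseteq A}\alpha^p_Su_S$.

\begin{necessity}
Let $m$ satisfy \eqref{E} and \eqref{C}, and fix $p\in P$. We prove $m(u,p)=\ddot m(u,p)$ by induction on the number of non-zero coordinates of $u$. For $u=\mathbf{0}$, this is the normalisation.

Otherwise, choose $S$ minimal for inclusion with $u_S>0$, and let $u'$ be $u$ with $u_S$ replaced by $0$. All proper subsets of $S$ already have value $0$, so $u'$ is a capacity. With $\lambda=\alpha^p_S\in[0,1]$, the set $S$ has the same contribution under $p$ and $p^{\lambda,S}$. Hence
\begin{equation}\label{step}
m(u,p)-m(u',p)\overset{\eqref{C}}{=}m(u,p^{\lambda,S})-m(u',p^{\lambda,S})\overset{\eqref{E}}{=}\alpha^p_S\,(u_S-u'_S).
\end{equation}
The right-hand side is $\ddot m(u,p)-\ddot m(u',p)$, and $m(u',p)=\ddot m(u',p)$ by induction. So $m(u,p)=\ddot m(u,p)$.
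\end{necessity}

\begin{sufficiency}
The mapping $\ddot m$ is non-negative and vanishes at $u=\mathbf{0}$. Changing $u_S$ by $t$ changes $\ddot m(u,p)$ by $\alpha^p_St$, which gives \eqref{C}. Under $p^{\lambda,S}$, the sum defining $\ddot m$ reduces to $\lambda u_S$, which gives \eqref{E}. \qed
\end{sufficiency}

\subsubsection*{Independence}

Let $J\geq2$ and $b(p)=\alpha^p_{\{a_1\}}\alpha^p_A$. This function is non-negative and vanishes at every $p^{\lambda,S}$. It equals $1/4$ at the collection generated by mass $1/2$ on each of $\{a_1\}$ and $A$.
\begin{itemize}
\item The measure $2\ddot m$ satisfies \eqref{C} but not \eqref{E}.
\item The measure $\ddot m(u,p)+u_Ab(p)$ satisfies \eqref{E} and differs from $\ddot m$, so it fails \eqref{C}.
\item The mapping $\ddot m(u,p)+b(p)$ satisfies \eqref{E} and \eqref{C} but not the normalisation.
\end{itemize}

\subsection{Proof of Theorem \ref{thm2}}

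\begin{sufficiency}
The number $\varphi_a(p)$ is the average, over the $J!$ orderings of $A$, of the cost of $a$ on the set of its predecessors. It therefore depends only on the costs of $a$, and is anonymous. Along any ordering the costs telescope to $p_\emptyset-p_A$, so $\sum_a\varphi_a(p)=1-p_A$.
\end{sufficiency}

\begin{necessity}
Let $\psi$ satisfy the three principles, and put $d=\psi-\varphi$. Let $\pi$ generate $p$, and let $\mathcal{F}=\{T\subset A:\pi_T>0\}$, a family that never contains $A$. We prove $d(p)=0$ by induction on $|\mathcal{F}|$. Write $B$ for the union of the sets in $\mathcal{F}$.

If $a\in B$, choose $T\in\mathcal{F}$ containing $a$ and move its mass to $A$. The new distribution generates some $q\in P$, and $d(q)=0$ by induction. By \eqref{gen}, the cost of $a$ on $S$ is $\sum_{R:\,S\subseteq R\subseteq A\setminus a}\pi_R$, which involves neither $\pi_T$ nor $\pi_A$. So \textit{same cost---same incompatibility} gives $d_a(p)=d_a(q)=0$.

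Transposing two axioms outside $B$ fixes every set of positive mass, and hence fixes $p$. By \textit{anonymity}, $d_a(p)$ is constant over $a\in A\setminus B$. By \textit{allocation of incompatibility}, $\sum_{a\in A}d_a(p)=0$, so $d(p)=0$. When $\mathcal{F}=\emptyset$, the set $B$ is empty and this paragraph alone gives the base case. \qed
\end{necessity}

\subsection{Proof of Proposition \ref{prop}}

Equation \eqref{step} holds for any $u,u'\in D$ that differ only at $S$. So if $m$ satisfies \eqref{E} and \eqref{C}, then $m(\cdot,p)-\ddot m(\cdot,p)$ is unchanged by each step, and vanishes at every reachable capacity.

Conversely, suppose that some element of $D$ is not reachable. With $b$ as above, set $m(u,p)=\ddot m(u,p)$ if $u$ is reachable, and $m(u,p)=\ddot m(u,p)+b(p)$ if not. This is a performance measure, it differs from $\ddot m$, and it satisfies \eqref{E}. Two elements of $D$ that differ in one coordinate are both reachable or both unreachable, so the added term cancels in \eqref{C}.

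Let $u\neq\mathbf{0}$ be super-additive, and take $S$ and $u'$ as in the proof of Theorem \ref{thm1}. Let $T,T'$ be disjoint and non-empty. If $T\cup T'\neq S$, then $u'_{T\cup T'}=u_{T\cup T'}\geq u_T+u_{T'}\geq u'_T+u'_{T'}$. If $T\cup T'=S$, all three values of $u'$ are $0$. So $u'$ is super-additive, and $u$ is reachable by induction.

Finally, a non-zero sub-additive capacity satisfies $0<u_A\leq\sum_{a\in A}u_{\{a\}}$, so it has at least two non-zero coordinates. No step can then leave $\mathbf{0}$, and the sub-additive capacity $u_S=|S|$ is not reachable. \qed

\singlespacing
\end{document}
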